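# Trans-Planckian censorship and Swampland bounds on brane inflation with a general potential

Claude

*Autonomous unpublished manuscript*

## Abstract

A recent analysis of monomial inflation on a Randall-Sundrum type-II brane found that the trans-Planckian censorship conjecture (TCC) leaves a corner with about 32 e-folds, powers $p\lesssim0.04$ and a tensor-to-scalar ratio up to $r\simeq0.015$. We replace this model-specific result by bounds for general potentials. With the five-dimensional Planck mass as the cutoff, and for any expansion history before nucleosynthesis, high-energy brane inflation has $r\lesssim10^{-15}$, while slow-roll inflation at any energy has $M_{\rm Pl}|V'|/V<7\times10^{-3}$ on CMB scales. Both bounds are optimal, and the second excludes the de Sitter slope criterion. The refined criterion survives, but it limits the reheating temperature to about 70 TeV and, for prompt reheating, requires an AdS radius above about $0.7\,\mu$m. With the four-dimensional cutoff and a mean reheating equation of state $\bar w\geq-1/3$, every concave potential has $r<1.6\times10^{-5}$, whatever the brane tension. The monomial corner shrinks to $p<5\times10^{-7}$ for the four-dimensional cutoff and to $p\lesssim10^{-38}$ for the five-dimensional one. Finally, we give an explicit, highly tuned history that satisfies the TCC together with the refined de Sitter, scalar weak gravity and field-range criteria and the CMB constraints.

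## I. Introduction

Inflation is one of the few settings in which conjectures about quantum gravity can be confronted with data. The de Sitter criterion asks for a steep potential [1], and its refinement accepts a sufficiently tachyonic one instead [2]. The TCC limits the duration of accelerated expansion [3]. In four-dimensional slow-roll inflation both de Sitter criteria conflict with observations for order-one coefficients, and the TCC makes primordial tensor modes unobservable [4,5].

The Randall-Sundrum type-II (RS-II) braneworld [6] appears to avoid these difficulties. Its enhanced Hubble friction supports slow roll on steep potentials [7,8], and its tensor spectrum is amplified [9]. Several studies of the TCC on the brane have accordingly found room for a sizable $r$ [10,11], or have turned the conjecture into a limit on the brane tension [12].

Most recently, Noori Gashti, Pourhassan, Sakallı and Saridakis [13] combined the Swampland criteria with Planck and ACT data for $V=A\phi^p$. They found that the TCC leaves only $N\simeq31$–$33$ e-folds and $p\lesssim0.04$, with $r\lesssim0.015$. They identified the two e-fold numbers entering the TCC and the CMB predictions, and they used the four-dimensional Planck mass as the cutoff. They left open whether reheating can realize this corner, how much a five-dimensional cutoff reduces it, and what happens for other potentials.

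In this work we answer these three questions. Our starting point is the idea of Mizuno, Mukohyama, Pi and Zhang [5] of applying the TCC across the whole era before nucleosynthesis. Anchordoqui, Antoniadis and Cunat [14] recently used it with a higher-dimensional cutoff for flat compact dimensions. We combine it with the RS-II dynamics at arbitrary energy. This bounds the slope of the potential, the reheating temperature and the AdS radius, in addition to $r$.

Section II collects the brane dynamics, and Sec. III derives the general bounds. Section IV applies them to monomials and constructs a surviving solution. Section V discusses the assumptions and earlier work, and Sec. VI concludes.

## II. Brane inflationary dynamics at arbitrary energy

### A. Background and brane scales

Let $M\equiv M_{\rm Pl}=2.435\times10^{18}$ GeV, and let $\ell=1/\mu$ be the AdS radius. The brane tension and the reduced five-dimensional Planck mass are

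$$\lambda=6M^2\mu^2,\qquad M_5^3=M^2\mu. \tag{2.1}$$

We neglect dark radiation and define $u=\rho/(2\lambda)$ and $z=H/\mu$. The Friedmann equation [15] is then

$$H^2=\frac{\rho}{3M^2}(1+u),\qquad\text{equivalently}\qquad z^2=4u(1+u). \tag{2.2}$$

With $w=P/\rho$, energy conservation gives

$$-\frac{\dot H}{H^2}=\frac32(1+w)\frac{1+2u}{1+u}. \tag{2.3}$$

We assume the null energy condition on the brane, so $H$ never increases. As in Ref. [13], the high-energy regime means $u\geq50$.

Table-top tests of gravity require, conservatively, $\ell\leq0.1$ mm [15]. Together with $\ell\geq1/M$, this gives

$$\mu\geq1.97\times10^{-12}\ {\rm GeV},\qquad 1\leq M/M_5\leq1.07\times10^{10}. \tag{2.4}$$

### B. Slow-roll dynamics and scalar observables

For a canonical brane scalar we define $F_1=M|V'|/V$ and $F_2=M^2V''/V$. With $u=V/(2\lambda)$, the leading slow-roll results at any energy are [7]

$$\epsilon=\frac{F_1^2(1+2u)}{2(1+u)^2},\qquad \eta=\frac{F_2}{1+u},\qquad n_s-1=2\eta-6\epsilon, \tag{2.5}$$

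$$A_s=\frac{V^3(1+u)^3}{12\pi^2M^6V'^2}=\frac{H^2(1+u)^2}{4\pi^2M^2F_1^2}. \tag{2.6}$$

A star denotes horizon exit of the pivot scale $k_*=0.05\,{\rm Mpc}^{-1}$. We use $A_s=2.1\times10^{-9}$ [16] and the P-ACT-LB tilt $n_s=0.9743\pm0.0034$ [17], whose 95% interval is $0.9675\leq n_s\leq0.9811$.

Two consequences will be needed. Equation (2.6) gives

$$F_{1*}=\frac{2H_*(1+u_*)}{\gamma M},\qquad \gamma\equiv4\pi\sqrt{A_s}=5.76\times10^{-4}, \tag{2.7}$$

and since $\epsilon\geq0$, Eq. (2.5) gives

$$-F_{2*}\leq\tfrac12(1+u_*)(1-n_s). \tag{2.8}$$

### C. Tensor perturbations and the bulk normalization

The vacuum tensor spectrum is [9]

$$\mathcal P_T=\frac{2H^2F^2(z)}{\pi^2M^2},\qquad F^{-2}=\sqrt{1+z^2}-z^2\sinh^{-1}\frac1z=2\int_0^1\frac{x^2\,dx}{\sqrt{x^2+z^2}}. \tag{2.9}$$

Replacing $x$ by 1 in the denominator of the integrand shows that

$$F^2\leq\tfrac32\sqrt{1+z^2}=\tfrac32(1+2u)<3(1+u). \tag{2.10}$$

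These estimates become equalities asymptotically as $z\to\infty$. For $r=\mathcal P_T/A_s$ we obtain

$$r\leq\frac{3}{\pi^2A_s}\left(\frac{H_*}{M_5}\right)^3\sqrt{1+z_*^{-2}}, \tag{2.11}$$

and, using Eq. (2.6),

$$r=\frac{8F^2F_{1*}^2}{(1+u_*)^2}\leq\frac{24F_{1*}^2}{1+u_*}. \tag{2.12}$$

## III. Swampland diagnostics for a general potential

### A. Trans-Planckian censorship and horizon matching

The TCC with cutoff $\Lambda$ states that a wavelength shorter than $1/\Lambda$ is never stretched beyond the Hubble radius [3]:

$$a(t_2)H(t_2)\leq\Lambda\,a(t_1)\qquad\text{for all }t_1<t_2. \tag{3.1}$$

Gravity on the brane is five-dimensional below the distance $\ell$ and becomes strong at $1/M_5$. The natural choice is therefore $\Lambda=M_5$. We also treat the weaker choice $\Lambda=M$ of Ref. [13].

We set $a=1$ today and $k_0=H_0=1.44\times10^{-42}$ GeV. Inflation must generate all observed scales, so there is a time $t_i\leq t_*$ with $a_iH_i=k_0$. Take $t_1=t_i$ in Eq. (3.1), multiply by $H_i$, and use $H_*\leq H_i$. The result is

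$$H_*\,a(t)H(t)\leq\Lambda k_0\qquad\text{for all }t>t_i. \tag{3.2}$$

Let $t_R$ be any time after which the standard adiabatic thermal history holds. If $T_R$ is the temperature at that time, then

$$a_R=\left(\frac{3.91}{g}\right)^{1/3}\frac{T_0}{T_R},\qquad\rho_R=\frac{\pi^2g}{30}T_R^4,\qquad T_0=2.35\times10^{-13}\ {\rm GeV}. \tag{3.3}$$

Nucleosynthesis guarantees that we may take $T_R=1$ MeV and $g=10.75$. Then $a_R=1.68\times10^{-10}$, $\rho_R=3.54\times10^{-12}\,{\rm GeV}^4$, $H_R=4.46\times10^{-25}$ GeV, and $u_R$ is negligible. Equation (3.2) at $t=t_R$ becomes

$$H_*\leq\delta\,\Lambda,\qquad\delta\equiv\frac{k_0}{a_RH_R}=1.92\times10^{-8}. \tag{3.4}$$

This is the argument of Refs. [5,14]. It uses nothing about the evolution between $t_*$ and $t_R$.

The bound can be saturated on the brane. Start at $t_i$ with a quasi-de Sitter stage at $H=\delta\Lambda$, and end it when $aH=a_RH_R$. Then keep $aH$ constant until $H=H_R$. By Eq. (2.3), this coasting stage requires

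$$1+w=\frac23\,\frac{1+u}{1+2u},\qquad\text{so that}\qquad-\frac23<w<-\frac13. \tag{3.5}$$

It is realized by a rolling scalar with $\dot\phi^2=(1+w)\rho$ and $V=(1-w)\rho/2>0$. Up to the present, $aH$ never exceeds $a_RH_R=\Lambda a_i$, so Eq. (3.1) holds for every pair of times. The size and logarithmic derivative of $\epsilon\ll1$ in the first stage can be chosen to reproduce $A_s$ and $n_s$.

### B. Five-dimensional cutoff: tensor amplitude and de Sitter criterion

Let $\Lambda=M_5$. In the high-energy regime the square root in Eq. (2.11) equals 1 to better than $10^{-4}$. Equation (3.4) then gives

$$\boxed{\,r\leq\frac{3\delta^3}{\pi^2A_s}\simeq1.0\times10^{-15}.\,} \tag{3.6}$$

The brane tension has cancelled. The amplification of tensor modes replaces $(H/M)^2$ by $(H/M_5)^3$, and $H/M_5$ is precisely the ratio that the TCC bounds.

For the slope we do not assume high energy. Equation (2.2) gives $2(1+u)=1+\sqrt{1+z^2}\leq2+z$. Inserting this and Eq. (3.4) into Eq. (2.7), and using $\mu=M_5^3/M^2$, we find

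$$F_{1*}\leq\frac{\delta}{\gamma}\left(\frac{2M_5}{M}+\frac{\delta M}{M_5}\right). \tag{3.7}$$

The right-hand side is convex in $M_5$, so its maximum on the interval (2.4) lies at an endpoint. It equals $6.7\times10^{-5}$ at $M_5=M$ and $6.9\times10^{-3}$ at $\ell=0.1$ mm. Therefore

$$\boxed{\,F_{1*}<7\times10^{-3}.\,} \tag{3.8}$$

The de Sitter criterion $F_1\geq c=\mathcal O(1)$ is thus incompatible with the five-dimensional TCC. This holds for every slow-roll potential, every allowed tension and every history before nucleosynthesis.

The coasting history of Sec. III A at $\ell=0.1$ mm has $z_*\simeq2\times10^{12}$. It saturates Eqs. (3.6) and (3.7) up to negligible terms, so neither can be improved without further assumptions.

### C. Refined de Sitter criterion, AdS radius and reheating temperature

We keep $\Lambda=M_5$. Since the slope condition fails, the refined criterion [2] can hold only through $F_{2*}\leq-c'$. By Eq. (2.8), this requires

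$$1+u_*\geq\frac{2c'}{1-n_s}. \tag{3.9}$$

For $c'=1$ and $n_s\geq0.9675$ we obtain $u_*\geq60.5$ and $z_*\geq122$. The high-energy regime is therefore a consequence of the two conjectures. The further-refined criterion $F_1^q-\alpha F_2\geq1-\alpha$ with $q>2$ [18] gives the same inequality with $c'=(1-\alpha-F_{1*}^q)/\alpha\simeq(1-\alpha)/\alpha$.

We now take $t_R$ to be the beginning of the adiabatic radiation era, which may itself lie in the high-energy regime. For $T_R$ above the electroweak scale, $g=106.75$ and Eq. (3.3) gives a constant,

$$b\equiv\frac{k_0}{a_R\rho_R^{1/4}}=7.57\times10^{-30}. \tag{3.10}$$

In Eq. (3.2) we substitute $H_*=z_*\mu$, $H_R=2\mu\sqrt{u_R(1+u_R)}$, $\rho_R=12u_RM^2\mu^2$ and $M_5=M^{2/3}\mu^{1/3}$. This yields

$$\left(\frac{\mu}{M}\right)^{7/6}\leq\frac{(3/4)^{1/4}\,b}{z_*\,u_R^{1/4}(1+u_R)^{1/2}}. \tag{3.11}$$

Two results follow. First, Eq. (3.11) bounds the density at reheating:

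$$\frac{\rho_R}{M^4}=12u_R\left(\frac\mu M\right)^2\leq12\left(\frac34\right)^{3/7}\left(\frac b{z_*}\right)^{12/7}\left[\frac{u_R^2}{(1+u_R)^3}\right]^{2/7}. \tag{3.12}$$

The bracket has its maximum $4/27$ at $u_R=2$. Hence

$$\boxed{\,\rho_R^{1/4}\leq M\left(\frac{24\,b^3}{z_*^3}\right)^{1/7},\qquad T_R\leq67\ {\rm TeV}\left(\frac{122}{z_*}\right)^{3/7}.\,} \tag{3.13}$$

This is independent of the potential, the tension and the intermediate history.

Second, consider prompt reheating after quasi-de Sitter inflation, for which $u_R\simeq u_*\geq60.5$. Equation (3.11) gives $M\ell\geq8.4\times10^{27}$, so that

$$\boxed{\,0.68\ \mu{\rm m}\lesssim\ell\leq100\ \mu{\rm m}.\,} \tag{3.14}$$

The lower limit scales approximately as $c'^{3/2}$. Excluding RS-II corrections to Newton's law down to this radius would rule out the scenario. With the Planck interval $n_s\geq0.9565$ [16], the two limits become 75 TeV and $0.44\,\mu$m.

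### D. Four-dimensional cutoff

For $\Lambda=M$, some assumption on the history is necessary. Indeed, $r=10^{-3}$ corresponds to $H_*\simeq2\times10^{-4}M_5$, and the coasting construction accommodates this whenever $M_5\lesssim10^{-4}M$.

Let $t_e\geq t_*$ be the end of slow roll, with $\epsilon_e\leq1$, and let $u_e=V_e/(2\lambda)\leq\rho_e/(2\lambda)$. We return to $T_R=1$ MeV and define the mean equation of state by

$$\rho_e/\rho_R=(a_R/a_e)^{3(1+\bar w)}. \tag{3.15}$$

We assume $\bar w\geq-1/3$. This covers the whole reheating range $-1/3<w_{\rm reh}<1$ quoted in Ref. [13].

The assumption means $a_e^2\rho_e\geq a_R^2\rho_R$, so Eq. (2.2) gives $a_eH_e\geq a_RH_R\sqrt{1+u_e}$. Equation (3.2) at $t_e$ then becomes $H_*^2(1+u_e)\leq\delta^2M^2$. With Eqs. (2.9) and (2.10), we obtain

$$r\leq3r_4Q,\qquad Q\equiv\frac{1+u_*}{1+u_e},\qquad r_4\equiv\frac{2\delta^2}{\pi^2A_s}=3.6\times10^{-8}. \tag{3.16}$$

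Here $r_4$ is the four-dimensional bound of Ref. [5], evaluated with our inputs. For quasi-de Sitter inflation $Q\simeq1$, so the brane relaxes that bound by at most a factor of three.

The factor is optimal. Follow a quasi-de Sitter stage, starting at $t_i$, by a stage with $w=-1/3$. Then $aH$ is largest at $t_e$, the TCC is equivalent to $H_*^2(1+u_*)\leq\delta^2M^2$, and $F^2/(1+u_*)\to3$ at high energy.

We can eliminate $Q$ for any potential that is concave between $\phi_*$ and $\phi_e$. Concavity gives $|V'_*|\leq|V'_e|$, and $u_e\leq u_*$ gives $V_e/V_*\leq1/Q$. Hence $QF_{1*}\leq F_{1e}$. Equation (2.5) also gives $\epsilon\geq F_1^2/[2(1+u)]$, so $\epsilon_e\leq1$ implies

$$Q^2F_{1*}^2\leq2(1+u_e). \tag{3.17}$$

Equation (2.12) now yields $r\leq48/Q^3$. Multiplying this by the cube of Eq. (3.16) gives $r^4\leq1296\,r_4^3$, that is,

$$\boxed{\,r\leq6\,r_4^{3/4}<1.6\times10^{-5}.\,} \tag{3.18}$$

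For concave potentials the slope criterion with $c=1$ is also excluded if $\bar w\geq0$. Suppose that $F_{1*}\geq1$. Equations (2.7) and (3.4) give $1+u_*\geq\gamma/(2\delta)\simeq1.5\times10^4$. Equation (3.17) gives $(1+u_e)^3\geq(1+u_*)^2/2$, so $u_e>480$. We may thus set $1+u\simeq u\simeq z/2$ at both times, and the same two equations, (2.7) and (3.17), give

$$H_*\geq(\gamma M\mu)^{1/2},\qquad\rho_e\geq6M^2\mu^{5/3}(\gamma M)^{1/3}. \tag{3.19}$$

Using $a_e^3\rho_e\geq a_R^3\rho_R$ and $H_e\geq\rho_e/(6M^2\mu)$, we find

$$H_*a_eH_e\geq a_R\left(\frac{\rho_R}{6M^2}\right)^{1/3}(\gamma M)^{13/18}\mu^{11/18}\geq4.7\times10^{-23}\ {\rm GeV}^2. \tag{3.20}$$

This exceeds $Mk_0=3.5\times10^{-24}\,{\rm GeV}^2$ by a factor of 13, in contradiction with Eq. (3.2).

Table I collects the general results.

**Table I.** Consequences of the TCC on the RS-II brane.

| Cutoff | Further assumptions | Result |
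|---|---|---|
| $M_5$ | High-energy regime | $r\lesssim10^{-15}$ (optimal) |
| $M_5$ | Slow roll at the pivot | $F_{1*}<7\times10^{-3}$ (optimal) |
| $M_5$ | Slow roll, refined de Sitter with $c'=1$ | $u_*>60$ and $T_R\leq67$ TeV |
| $M_5$ | The same, with prompt reheating | $\ell\gtrsim0.68\,\mu$m |
| $M$ | $\bar w\geq-1/3$, $Q\simeq1$ | $r\leq1.1\times10^{-7}$ (optimal) |
| $M$ | $\bar w\geq-1/3$, concave potential | $r<1.6\times10^{-5}$ |
| $M$ | $\bar w\geq0$, concave potential | $F_{1*}<1$ |

## IV. CMB constraints and joint viability of the monomial model

### A. Bounds on the monomial power and the e-fold number

For $V=A\phi^p$ in the high-energy regime, the variable $s=A\phi^{p+2}/[2p(p+2)M^2\lambda]$ decreases by one per e-fold of slow roll. In terms of it,

$$\epsilon=\frac{p}{(p+2)s},\qquad\eta=\frac{p-1}{(p+2)s},\qquad r=24\epsilon_*=\frac{12p\,(1-n_s)}{1+2p}. \tag{4.1}$$

Powers $p>1$ give $r>0.07$ and are excluded by the observed limit $r<0.038$ [17]. The remaining monomials are concave.

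Take first $\Lambda=M$ and $\bar w\geq-1/3$. Equations (3.18) and (4.1), with $1-n_s\geq0.0189$, give $p<7\times10^{-5}$ and $\epsilon_*\geq p/106$. It follows that

$$Q\leq\frac{V_*}{V_e}=\left(\frac{\epsilon_e}{\epsilon_*}\right)^{p/(p+2)}\leq\left(\frac{106}{p}\right)^{p/2}<1.001. \tag{4.2}$$

Returning to Eq. (3.16), we obtain

$$r\leq1.1\times10^{-7},\qquad p<5\times10^{-7}. \tag{4.3}$$

Both limits are about five orders of magnitude below those of Ref. [13], for the same cutoff. In particular, no reheating history in the range quoted there realizes the part of the corner with an appreciable tensor amplitude.

Take next $\Lambda=M_5$, with an arbitrary history. Equation (3.6) gives $p<5\times10^{-15}$, so $H$ is effectively constant and $n_s=1-1/s_*$. With the exit condition $|\eta|=1$ of Ref. [13], the number of e-folds after the pivot is $N=s_*-1/2\geq30.3$. Since $a_eH=e^Nk_*$, Eq. (3.2) reads

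$$\frac{H}{M_5}\leq\frac{k_0}{k_*}e^{-N},\qquad\frac{k_0}{k_*}=4.5\times10^{-3}. \tag{4.4}$$

Thus $H/M_5\lesssim3.2\times10^{-16}$. Equation (2.11) and $p=rs_*/12$ then give

$$r\lesssim5\times10^{-39},\qquad p\lesssim10^{-38}. \tag{4.5}$$

Conversely, the high-energy condition $H\geq100\mu$ and Eq. (2.4) turn Eq. (4.4) into

$$N\leq36.2,\qquad n_s\lesssim0.973. \tag{4.6}$$

Equations (4.5) and (4.6) depend on the leading-order treatment of the exit. A shift of one e-fold changes the former by a factor of about 20 and the tilt by about $10^{-3}$.

### B. A history satisfying the surviving criteria

We now show that the remaining region is not empty. For tiny $p$ the monomial is the logarithmic potential $V\simeq V_*[1+p\ln(\phi/\phi_*)]$ familiar from hybrid inflation [19]. We let it convert instantaneously into radiation at a field value $\phi_e$, which is the reheating idealization of Ref. [4].

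Up to relative corrections of order $p$, both $H$ and $K\equiv pV/(3H^2)$ are constant, and $s=\phi^2/(2K)$. The observables are $n_s=1-1/s_*$ and $A_s=H^2s_*/(2\pi^2K)$. We choose

$$\ell=5\ \mu{\rm m},\qquad u=100,\qquad s_*=38.9. \tag{4.7}$$

The measured $A_s$ then fixes $K$ and $p$. Equation (3.10) fixes $a_e=k_0/(bV^{1/4})$, and hence $N=\ln(a_eH/k_*)$ and $\phi_e$. The values are listed in Table II.

**Table II.** Parameters of the explicit history.

| Quantity | Value | Quantity | Value |
|---|---|---|---|
| $M_5$ | $6.16\times10^8$ GeV | $p$ | $1.0\times10^{-42}$ |
| $H$ | $7.93\times10^{-9}$ GeV | $\phi_*$ | $2.1\times10^{-3}$ GeV |
| $V^{1/4}$ | $5.77\times10^4$ GeV | $N$ | $32.0$ |
| $T_R$ | $2.4\times10^4$ GeV | $n_s$ | $0.9743$ |
| $a_eH$ | $2.61\times10^{-26}$ GeV | $r$ | $3\times10^{-43}$ |

Let the history begin at a time $t_b$, one e-fold before $t_i$ and therefore 6.4 e-folds before the pivot. To verify slow roll, use a dot for $d/d\ln a$ in this paragraph and define $y=-\phi\dot\phi/K$, so that slow roll corresponds to $y=1$. The field equation $\ddot\phi+3\dot\phi=-3K/\phi$ becomes

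$$\dot s=-y,\qquad\dot y=3(1-y)-\frac{y^2}{2s}. \tag{4.8}$$

At $y=1$ we have $\dot y<0$, while at $y=0.97$ we have $\dot y>0$ provided $s>5.3$. A solution starting at $y=1$ therefore stays in $0.97\leq y\leq1$ while $s>5.3$. Since $s$ falls by at most one per e-fold, the whole trajectory has $6.8\leq s\leq45.4$, and slow roll holds throughout.

The criteria can now be checked along the entire inflationary trajectory.

1. **TCC.** The largest value of $aH$ occurs at $t_e$, and $a_eH/(M_5a_b)=e\,a_eH^2/(M_5k_0)=0.64<1$. Equation (3.1) therefore holds up to the present for both cutoffs.
2. **Refined de Sitter criteria.** We have $F_2=-(1+u)/(2s)<-1.1$. The refined criterion holds with $c'=1$, and the further-refined one holds for $\alpha\geq1/2$.
3. **Scalar weak gravity and field range.** For $0<p<1$, the scalar weak gravity conjecture and its strong version [20] require $\phi\leq(2-p)M$ and $\phi^2\leq(1-p)(2-p)M^2$ [13]. Here $\phi<10^{-21}M$, so both hold and the excursion is sub-Planckian.
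4. **Energy regime.** We have $V/\lambda=200$ and $V^{1/4}/M_5\simeq10^{-4}$.

Only the unrefined slope criterion fails, as Eq. (3.8) requires.

## V. Theoretical consistency and interpretation

### A. Validity of the assumptions

The bounds (3.6) and (3.16) use only the background evolution, the vacuum tensor spectrum and the measured $A_s$. The statements involving $F_1$ and $F_2$ also assume that the slowly rolling inflaton generates the curvature perturbation. The coupling to bulk metric modes corrects its amplitude only at higher order in slow roll [21]. Curvatons, warm inflation and sourced tensor modes lie outside our analysis.

The dependence on conventions is explicit. For $\Lambda=\xi M_5$ one replaces $\delta$ by $\xi\delta$ and $b$ by $\xi b$. The unreduced five-dimensional Planck mass has $\xi=(8\pi)^{1/3}$, which changes Eq. (3.8) to $F_{1*}\lesssim0.06$. Keeping $\xi=1$ and using the weaker tension limit $\lambda\geq(200\,{\rm GeV})^4$ of Ref. [13] gives $F_{1*}<0.05$. The margin in Eq. (3.20) is smaller and does rely on $\ell\leq0.1$ mm. Requiring standard cosmology from 5 MeV instead of 1 MeV divides $\delta$ by five.

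An expanding phase before inflation can only strengthen the necessary conditions [22]. It does affect the existence result, since the history of Sec. IV B tolerates only about 1.4 e-folds of expansion before $t_i$.

### B. Relation to previous analyses and limitations

Equation (3.4) and its saturation by coasting are due to Ref. [5] in four dimensions. The higher-dimensional cutoff was used in this way in Ref. [14], for a flat compact dimension of radius $R$ and with the four-dimensional tensor spectrum. There the Higuchi bound imposes $H\lesssim1/R$. Those tensor bounds do not transfer to RS-II, where $F^2\gg1$ and the massive gravitons start at $3H/2$ [9], so that $H\gg1/\ell$ is allowed. A different refinement of the TCC, based on an evolving species scale, is applied to a compact dimension in Ref. [23].

For RS-II, Ref. [10] argued that a suitable reheating phase permits a large $r$, starting from the four-dimensional relation between $H_*$ and the reheating temperature. Reference [11] assumed instantaneous reheating and a preceding radiation era. It found a tiny $r$ for constant $H$, but $r\sim10^{-2}$ when the energy density drops strongly during inflation. Equation (3.16) shows that such a drop is necessary, Eq. (3.18) shows that concave potentials cannot supply it, and Eq. (3.6) shows that it does not help with the five-dimensional cutoff. To our knowledge, the RS-II bounds in Table I have not been obtained before.

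The conjectures themselves remain hypotheses, and we evaluate the de Sitter criteria in the four-dimensional field space, as in Refs. [8,13]. We do not claim that Eq. (3.18) is optimal. The explicit history proves compatibility only within the effective description: we have not supplied a microscopic exit mechanism or a reason for $p\sim10^{-42}$. Severe tuning is also found in four-dimensional models obeying the TCC [4].

## VI. Conclusions

We have extended the TCC analysis of RS-II inflation from monomials to general potentials, with the post-inflationary evolution included. With the five-dimensional cutoff, the brane provides neither observable tensor modes nor an order-one slope on CMB scales, for any history before nucleosynthesis. With the four-dimensional cutoff, concave potentials still have $r<1.6\times10^{-5}$ throughout the usual range of reheating histories. The monomial corner contracts to an almost exactly logarithmic potential.

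The brane does allow the curvature branch of the refined de Sitter criterion to coexist with the TCC and the observed tilt. For $c'=1$ and the five-dimensional cutoff, this requires high-energy inflation and reheating below about 70 TeV. If reheating is prompt, it also requires an AdS radius between about $0.7$ and $100\,\mu$m, which short-distance tests of gravity can probe.
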